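\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\psp}{\par\vspace{0.3cm}}
\begin{document}

\begin{center}
{\Large\bf The Universal Exponential Solution of the}\\[2mm]
{\Large\bf Yang--Baxter Equation and Verma's Identities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1993, Fomin and Kirillov introduced the algebra defined by requiring the exponentials of its generators to satisfy the Yang--Baxter equation. We find a basis and the Hilbert series of this algebra for every generalized Cartan matrix. The basis is indexed by cosets in the Weyl group of a larger diagram, obtained by attaching an infinite leg to each vertex. For a connected diagram, the algebra grows exponentially except in types $A_1$ and $A_2$. We also prove that the Yang--Baxter relations present the group generated by the birational transformations of Noumi and Yamada, when the diagram has no isolated vertex. It follows that Verma's identities generate all identities between monomials in the Chevalley generators that persist under dilation of the exponents.
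\end{abstract}

\section{Introduction}

Highest weight theory and Schubert calculus share the Yang--Baxter equation
\[
h_i(y)h_{i+1}(x+y)h_i(x)=h_{i+1}(x)h_i(x+y)h_{i+1}(y),\tag{1.1}
\]
in which $h_i(x)$ and $h_j(y)$ commute for $|i-j|\geq 2$. There is an analogue for every generalized Cartan matrix. A solution is called {\it exponential} if $h_i(x)h_i(y)=h_i(x+y)$. In this paper, we determine the universal exponential solution, both as an algebra and as a group.

The oldest exponential solution is due to Verma [V], who found that the powers $f_i^x$ of the Chevalley generators satisfy these equations for nonnegative integer exponents. Malikov, Feigin and Fuchs [MFF] used complex exponents to write down singular vectors. Xu [X] realized complex powers for $sl(n)$ as differential operators and turned (1.1) into an action of the symmetric group on formal series. Noumi and Yamada [NY] found a solution by birational Poisson transformations, which Kuroki [Kr] quantized by means of complex powers. On the combinatorial side, Fomin and Stanley [FS] derived the basic theory of Schubert polynomials from an exponential solution in the nilCoxeter algebra. Fomin and Kirillov [FK1] showed that every exponential solution has its own Schubert polynomials and symmetric functions.

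This led Fomin and Kirillov [FK2] to the graded algebra $\Y$ with generators $u_i$ whose only relations are the Yang--Baxter equations for $h_i(x)=e^{xu_i}$. (It is different from the quadratic algebras that bear their names.) They gave several descriptions of the relations, treated the types $B_n$ and $G_2$ as well, and exhibited the nilCoxeter algebra and the enveloping algebra of the strictly triangular matrices among the quotients. In type $A_2$, the relations make $\Y$ the enveloping algebra of a metabelian Lie algebra, so its size can be read off. The problem that remains is to find a basis and the Hilbert series of $\Y$ in general. As far as we know, it has been open even for $A_3$, $B_2$ and $G_2$. A companion problem is whether the solutions of Verma and of Noumi and Yamada satisfy any further multiplicative relations. For the two generators of the Weyl algebra, the monomial identities were determined by Grinberg, Roby, Wagner and Yin [GRWY].

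Our main observation is that the exponential law is itself an instance of (1.1), namely the one in which $h_{i+1}=1$. So we attach an infinite leg to each vertex of the Dynkin diagram and put $h=1$ on the legs. Every product of exponentials is then a value of a cocycle on the Weyl group $W$ of the enlarged diagram. Applying divided differences to this cocycle, we obtain a basis of $\Y$ indexed by the cosets of the subgroup generated by the legs (Theorem 3.1). This gives a closed formula for the Hilbert series (Corollary 3.4). Next we show that $W$ governs the orders of vanishing of polynomials under the Noumi--Yamada transformations, and deduce that these transformations satisfy no further relations (Theorem 4.1). Hence an identity between monomials in the $f_i$ follows from Verma's identities as soon as it survives infinitely many dilations of its exponents (Corollary 4.5). We do not decide whether there are sporadic identities, which hold for some integer exponents and fail after dilation.

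Our main tool is the nil Hecke ring of Kostant and Kumar [KK]. Diagrams with legs appear in Crawley-Boevey's work [CB] on the Deligne--Simpson problem, where the central reflection corresponds to Katz's middle convolution. The link between a Hopf algebra and a flag variety in Section 3 is parallel to the theory of Peterson and Lam for the affine Grassmannian [La]. The calculation in Section 4 is modelled on the classical action of Cremona transformations on multiplicities at base points (cf. [DO]).

In Section 2, we construct the cocycle and the resulting action of $W$. In Section 3, we find the basis and the Hilbert series. Section 4 is devoted to the completeness of the relations.

\section{Yang--Baxter Relations and Representations}

In this section, we define the universal group and the universal algebra, and relate them to a representation of a larger Weyl group.

Let $\N=\{0,1,2,\dots\}$. Fix a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$ with $I$ finite. It need not be symmetrizable. We consider the relations
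\[
h_i(x)h_i(y)=h_i(x+y)\tag{2.1}
\]
and, according as $(a_{ij},a_{ji})$ is $(0,0)$, $(-1,-1)$, $(-2,-1)$ or $(-3,-1)$,
\begin{gather*}
h_j(y)h_i(x)=h_i(x)h_j(y),\tag{2.2}\\
h_i(y)h_j(x+y)h_i(x)=h_j(x)h_i(x+y)h_j(y),\tag{2.3}\\
h_j(y)h_i(x+2y)h_j(x+y)h_i(x)=h_i(x)h_j(x+y)h_i(x+2y)h_j(y),\tag{2.4}\\
\begin{aligned}
&h_j(y)h_i(x+3y)h_j(x+2y)h_i(2x+3y)h_j(x+y)h_i(x)\\
&\quad=h_i(x)h_j(x+y)h_i(2x+3y)h_j(x+2y)h_i(x+3y)h_j(y).
\end{aligned}\tag{2.5}
\end{gather*}
No relation is imposed on a pair with $a_{ij}a_{ji}\geq4$.

For an additive subgroup $G$ of $\C$, let $\Gamma_G$ be the group with generators $h_i(x)$, where $i\in I$ and $x\in G$, and relations (2.1)--(2.5). Let $\Y$ be the associative $\C$-algebra with generators $u_i$, whose relations are obtained by putting $h_i(x)=e^{xu_i}$ in (2.2)--(2.5) and comparing the coefficients of the monomials in $x,y$. It is graded by $\deg u_i=1$. We write
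\[
\Y=\bigoplus_{d\geq0}\Y_d,\qquad \Y^{(d)}=\Y/\Y_{>d},\qquad H_A(t)=\sum_{d\geq0}(\dim\Y_d)\,t^d.
\]
The group $\Gamma_G$ maps to the units of $\Y^{(d)}$ by $h_i(x)\mapsto e^{xu_i}$.

Set $\hat I=I\times\N$ and identify $i\in I$ with $(i,0)$. Extend $A$ to a matrix $(a_{pq})_{p,q\in\hat I}$ with diagonal entries $2$ by
\[
a_{(i,k),(i,k+1)}=a_{(i,k+1),(i,k)}=-1,
\]
all other new entries being zero. Let $W$ be its Weyl group. This is a Coxeter group with generators $s_p$ and length function $\ell$. Put $J=\hat I\setminus I$. Let $W_J$ be the subgroup generated by the $s_p$ with $p\in J$, and let $W^J$ be the set of shortest representatives of the cosets $wW_J$.

Each connected component of the support of an element of $W$ contains a right descent of that element. So an element of $W^J$ of length $d$ involves only the $s_{i,k}$ with $k<d$. In particular, $W^J$ has finitely many elements of each length.

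A {\it weight} is an arbitrary family $\lambda=(\lambda_p)_{p\in\hat I}$ of complex numbers. The group $W$ acts on weights by
\[
(s_q\lambda)_p=\lambda_p-a_{pq}\lambda_q.
\]
Let $S$ be the polynomial algebra in the coordinate functions $\alpha_p(\lambda)=\lambda_p$, with the action $(w\phi)(\lambda)=\phi(w^{-1}\lambda)$. The functions
\[
z_{i,k}=\alpha_{i,0}+\alpha_{i,1}+\cdots+\alpha_{i,k-1}\qquad(i\in I,\ k\geq1)
\]
form another system of coordinates. For $k\geq1$, the reflection $s_{i,k}$ interchanges $z_{i,k}$ and $z_{i,k+1}$ and fixes the other $z$'s. For $j\in I$,
\[
\begin{gathered}
s_j(z_{j,1})=-z_{j,1},\qquad s_j(z_{j,k})=z_{j,k}-z_{j,1}\quad(k\geq2),\\
s_j(z_{i,k})=z_{i,k}-a_{ij}z_{j,1}\quad(i\neq j).
\end{gathered}\tag{2.6}
\]

Put $h_p(x)=1$ for $p\in J$. Given a word $\mathbf p=(p_1,\dots,p_r)$ in $\hat I$ and a weight $\lambda$ with coordinates in $G$, we define an element of $\Gamma_G$ by
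\[
R_{\mathbf p}(\lambda)=h_{p_r}(x_r)\cdots h_{p_1}(x_1),\qquad x_l=(s_{p_{l-1}}\cdots s_{p_1}\lambda)_{p_l}.\tag{2.7}
\]
For words in $I$, this is the usual passage from the Yang--Baxter equation to a Weyl group action (cf. [NY], [X]).\psp

{\bf Lemma 2.1}. {\it The element $R_{\mathbf p}(\lambda)$ depends only on $\lambda$ and $w=s_{p_r}\cdots s_{p_1}$. Denoting it by $R_w(\lambda)$, we have}
\[
R_{vw}(\lambda)=R_v(w\lambda)R_w(\lambda).\tag{2.8}
\]

{\it Proof}. It suffices to check the defining relations of $W$. The word $(p,p)$ gives $h_p(-\lambda_p)h_p(\lambda_p)=1$. For $i,j\in I$, the braid relation gives (2.2)--(2.5) with $x=\lambda_i$ and $y=\lambda_j$. For the pair $(i,0),(i,1)$, it gives
\[
h_i(y)\cdot1\cdot h_i(x)=1\cdot h_i(x+y)\cdot1,\tag{2.9}
\]
which is (2.1). For all other pairs, the two sides are identical. Formula (2.8) follows by concatenating words. $\quad\Box$\psp

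{\bf Lemma 2.2}. {\it If $G$ is countable, there is a weight $\lambda$ with coordinates in $G$ such that $\Gamma_G=\{R_w(\lambda)\mid w\in W\}$.}

{\it Proof}. Choose $\lambda$ so that, for each $i$, the sequence $(z_{i,k}(\lambda))_{k\geq1}$ lies in $G$ and takes every value in $G$ infinitely often. By (2.6), every $\lambda'\in W\lambda$ has the same property. Given $\lambda'$, $i$ and $x\in G$, choose $k$ with $z_{i,k}(\lambda')=x$. Then $R_v(\lambda')=h_i(x)$ for $v=s_{i,0}s_{i,1}\cdots s_{i,k-1}$. The assertion follows from (2.8) by induction on the number of factors. $\quad\Box$\psp

In the smash product of $W$ with the field of fractions of $S$, set
\[
D_p=\alpha_p^{-1}(1-s_p).
\]
We recall the following facts from [KK] and [Ku, Section 11.1]. They involve only finitely many vertices at a time. The product $D_w=D_{p_1}\cdots D_{p_r}$ is the same for all reduced expressions $w=s_{p_1}\cdots s_{p_r}$, and the product along a nonreduced expression is zero. The ring $\HH$ generated by $S$ and the $D_p$ is a free left $S$-module with basis $\{D_w\mid w\in W\}$. It contains $W$, because $s_p=1-\alpha_pD_p$.

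If $W$ acts semilinearly on a free $S$-module $M$ and $(1-s_p)M\subset\alpha_pM$ for all $p$, then $M$ is an $\HH$-module. We write $\partial_w$ for the action of $D_w$ on $S$ itself.

Now view $S\otimes\Y^{(d)}$ as the space of polynomial functions of $\lambda$ with values in $\Y^{(d)}$. By (2.8), the formula
\[
(w\cdot F)(w\lambda)=R_w(\lambda)F(\lambda)\tag{2.10}
\]
defines a semilinear action of $W$ on it. With $u_p=0$ for $p\in J$, we have
\[
(s_p\cdot F)(\lambda)=e^{-\lambda_pu_p}F(s_p\lambda).
\]
This equals $F(\lambda)$ when $\lambda_p=0$, so $S\otimes\Y^{(d)}$ is an $\HH$-module. By induction on $\ell(w)$,
\[
D_w(1)\in\sum_{k\geq0}S_k\otimes\Y_{\ell(w)+k},\tag{2.11}
\]
where $S_k$ is the space of homogeneous polynomials of degree $k$. Taking any $d\geq\ell(w)$, we define
\[
b_w=D_w(1)|_{\lambda=0}\in\Y_{\ell(w)}.\tag{2.12}
\]
For example, $b_{s_i}=u_i$, $b_{s_{i,1}s_i}=u_i^2/2$ and $b_{s_js_i}=u_ju_i-a_{ij}u_i^2/2$ for distinct $i,j\in I$.

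\section{Basis and Hilbert Series}

The goal of this section is the following theorem.\psp

{\bf Theorem 3.1}. {\it For every generalized Cartan matrix $A$, the set $\{b_w\mid w\in W^J\}$ is a basis of $\Y$. In particular,}
\[
H_A(t)=\sum_{w\in W^J}t^{\ell(w)}.\tag{3.1}
\]

To prove independence, we construct a $\Y$-module. The group $W$ acts semilinearly on $\operatorname{Hom}_S(\HH,S)$ by $(w\cdot\psi)(a)=w(\psi(w^{-1}a))$. Define $e_w$ in this space by $e_w(D_v)=(-1)^{\ell(w)}\delta_{v,w}$. Since $s_pD_v=D_v-\alpha_pD_pD_v$, we get
\[
s_p\cdot e_w=\begin{cases}e_w-\alpha_pe_{s_pw}&\text{if }\ell(s_pw)<\ell(w),\\ e_w&\text{otherwise.}\end{cases}\tag{3.2}
\]
So $M=\bigoplus_{w\in W}Se_w$ is an $\HH$-module, and $D_pe_w$ is $e_{s_pw}$ in the first case and $0$ in the second. We grade $M$ by $\deg e_w=\ell(w)$ and $\deg\alpha_p=1$. Then $D_p$ lowers degrees by one. Consider the graded subspace
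\[
V=\{m\in M\mid s_p\cdot m=m\ \text{for all}\ p\in J\}.
\]

{\bf Lemma 3.2}. {\it The multiplication map $S\otimes V\to M$ is bijective.}

{\it Proof}. The group $W_J$ is a product of infinite symmetric groups, which permute the variables $z_{i,k}$. The Schubert polynomials form a basis of the polynomial ring in infinitely many variables, dual to the divided differences [M, Chapter IV]. Taking products and adjusting signs, we obtain a homogeneous basis $\{\mathfrak S_v\mid v\in W_J\}$ of $S$ such that
\[
\partial_{v'}\mathfrak S_v=\delta_{v,v'}\qquad\text{for }v,v'\in W_J\text{ with }\ell(v')\geq\ell(v).\tag{3.3}
\]
Moreover, $D_v(\phi m)=\partial_v(\phi)m$ for $v\in W_J$, $\phi\in S$ and $m\in V$.

Suppose that $\sum_v\mathfrak S_vm_v=0$ with $m_v\in V$ not all zero. Apply $D_v$ for a longest $v$ with $m_v\neq0$. By (3.3), we get $m_v=0$, a contradiction. So the map is injective.

Let $0\neq m\in M$ be homogeneous. By (3.2), $D_pm=0$ for all but finitely many $p$. If $D_vm\neq0$, then $\ell(v)\leq\deg m$ and every right descent of $v$ is one of these finitely many $p$. Since each component of the support of $v$ contains a right descent, there are only finitely many such $v$. Let $r$ be the largest length of a $v\in W_J$ with $D_vm\neq0$. Then $D_vm\in V$ for all $v\in W_J$ of length $r$. By (3.3), the element
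\[
m-\sum_{v\in W_J,\ \ell(v)=r}\mathfrak S_v\,D_vm
\]
is killed by all $D_v$ with $v\in W_J$ and $\ell(v)\geq r$. Surjectivity follows by induction on $r$. $\quad\Box$\psp

{\bf Lemma 3.3}. {\it The space $V$ has a $\Y$-module structure, in which each $u_i$ lowers degrees by one, such that the action of $W$ on $M=S\otimes V$ is given by (2.10).}

{\it Proof}. Let $i\in I$ and $m\in V$. Write $s_i\cdot m=\sum_a\phi_am_a$ with $\phi_a\in S$ and linearly independent $m_a\in V$. The reflection $s_i$ commutes with $s_p$ for every $p\in J$ other than $(i,1)$. By Lemma 3.2, each $\phi_a$ is therefore symmetric in $z_{i,2},z_{i,3},\dots$, and also in $z_{j,1},z_{j,2},\dots$ for each $j\neq i$. A polynomial that is symmetric in infinitely many variables does not involve them. Hence $\phi_a$ is a polynomial in $z_{i,1}=\alpha_i$ alone. Thus
\[
s_i\cdot m=\tilde h_i(-\alpha_i)m,\qquad \tilde h_i(x)=\sum_{r\geq0}x^r\tilde h_{i,r},
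\]
where $\tilde h_{i,r}$ is a linear operator on $V$ that lowers degrees by $r$. We have $\tilde h_{i,0}=1$, because $(1-s_i)M\subset\alpha_iM$.

Put $\tilde h_p=1$ for $p\in J$, and view the elements of $M$ as polynomial functions with values in $V$. By semilinearity, $(s_p\cdot F)(s_p\lambda)=\tilde h_p(\lambda_p)F(\lambda)$. So for $w=s_{p_r}\cdots s_{p_1}$ we have
\[
(w\cdot F)(w\lambda)=\tilde R_{\mathbf p}(\lambda)F(\lambda),
\]
where $\tilde R_{\mathbf p}$ is defined by (2.7) with $\tilde h$ in place of $h$. Taking $F$ constant, we see that $\tilde R_{\mathbf p}(\lambda)$ depends only on $w$ and $\lambda$.

Now read the proof of Lemma 2.1 backwards. Equation (2.9) shows that $\tilde h_i$ satisfies (2.1), so $\tilde h_i(x)=\exp(x\tilde h_{i,1})$. The braid relations for pairs in $I$ give (2.2)--(2.5). Therefore $u_i\mapsto\tilde h_{i,1}$ is the required action. $\quad\Box$\psp

{\it Proof of Theorem 3.1}. Let $v,w\in W^J$ have length $d$. The element $v^{-1}$ has no left descent in $J$, so $m=e_{v^{-1}}$ lies in $V$ by (3.2). It is killed by $\Y_{>d}$. By Lemma 3.3, the map $S\otimes\Y^{(d)}\to M$, $F\mapsto Fm$, is a homomorphism of $\HH$-modules. By (2.11), $D_w(1)=b_w$ in $S\otimes\Y^{(d)}$. Hence
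\[
b_w\,e_{v^{-1}}=D_w\,e_{v^{-1}}=\delta_{v,w}\,e_1.
\]
So the $b_w$ with $w\in W^J$ are linearly independent.

It remains to prove that, for every $d$,
\[
\dim\Y^{(d)}\leq\#\{v\in W^J\mid\ell(v)\leq d\}.\tag{3.4}
\]
In $S\otimes\Y^{(d)}$, we have $D_v(1)=0$ if $\ell(v)>d$, by (2.11). We also have $D_v(1)=0$ if $v\notin W^J$, because $D_p(1)=0$ for $p\in J$. Since $W\subset\HH$, it follows that
\[
w\cdot1\in\sum_{v\in W^J,\ \ell(v)\leq d}S\,D_v(1)\qquad\text{for all }w\in W.\tag{3.5}
\]
Evaluate (3.5) at the weight $\lambda$ given by Lemma 2.2 for $G=\Z$. The values $(w\cdot1)(\lambda)=R_{w^{-1}}(\lambda)^{-1}$ run through the image of $\Gamma_\Z$. This image spans $\Y^{(d)}$, since $u_i$ is a polynomial in $e^{u_i}$ in that algebra. So the values at $\lambda$ of the $D_v(1)$ in (3.5) span $\Y^{(d)}$. This proves (3.4). $\quad\Box$\psp

Thus $\dim\Y_d$ is the number of $d$-dimensional Schubert cells in the Kac--Moody partial flag variety attached to $(\hat I,J)$. We now sum the series (3.1). For $\mathbf r=(r_i)\in\N^I$, let $W_{\mathbf r}$ be the subgroup generated by the $s_{i,k}$ with $k<r_i$. When it is finite, let $\operatorname{Deg}(\mathbf r)$ be the multiset of the degrees of its basic invariants. It has $|\mathbf r|=\sum_ir_i$ members.\psp

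{\bf Corollary 3.4}. {\it We have}
\[
\frac1{H_A(t)}=\sum_{\mathbf r\in\N^I,\ |W_{\mathbf r}|<\infty}\ \prod_{d\in\operatorname{Deg}(\mathbf r)}\frac{-t^{d-1}}{1-t^d}.\tag{3.6}
\]

{\it Proof}. Write $U(t)$ for the length generating function of a Coxeter group $U$ of finite rank. Steinberg's formula [St, Section 1] says that
\[
\frac1{U(t)}=\sum_K\frac{(-1)^{|K|}}{U_K(t^{-1})},\tag{3.7}
\]
where $K$ runs through the sets of simple reflections that generate a finite subgroup $U_K$. A finite group with degrees $d$ has $U_K(t)=\prod_d(1-t^d)/(1-t)$.

Let $U$ be generated by the $s_{i,k}$ with $k<N$, and put $[N]!=\prod_{d=1}^N(1-t^d)/(1-t)$. By (3.1), $H_A(t)$ is the coefficientwise limit of $U(t)/([N]!)^{|I|}$ as $N\to\infty$.

For a set $K$ in (3.7), let $r_i$ be the least $k$ with $s_{i,k}\notin K$. Then $K$ consists of the generators of $W_{\mathbf r}$ together with an arbitrary subset of $\{s_{i,k}\mid r_i<k<N\}$, and these two parts commute. By (3.7) for symmetric groups, the sum over the second part is $\prod_i1/[N-r_i]!$. Therefore
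\[
\frac{([N]!)^{|I|}}{U(t)}=\sum_{\mathbf r}\frac{(-1)^{|\mathbf r|}}{W_{\mathbf r}(t^{-1})}\prod_{i\in I}\frac{[N]!}{[N-r_i]!},
\]
where $W_{\mathbf r}$ is finite and all $r_i\leq N$. The term for $\mathbf r$ is divisible by $t^{|\mathbf r|}$, and its last product tends to $(1-t)^{-|\mathbf r|}$. The limit is (3.6). $\quad\Box$\psp

In types $A_1$ and $A_2$, the enlarged diagram is a path, and (3.1) gives
\[
H_{A_1}(t)=\frac1{1-t},\qquad H_{A_2}(t)=\frac1{1-t}\prod_{k\geq1}\frac1{1-t^k}.\tag{3.8}
\]
In particular, the nonzero $\mathbf r$ supported at a given vertex contribute $-t$ to (3.6). So
\begin{align*}
\frac1{H_{G_2}(t)}={}&1-2t+\frac{t^6}{(1-t^2)(1-t^6)},\\
\frac1{H_{B_2}(t)}={}&1-2t+\frac{t^4}{(1-t^2)(1-t^4)}+2\sum_{k\geq3}\frac{(-1)^kt^{k^2}}{(1-t^2)(1-t^4)\cdots(1-t^{2k})}\\
&+\frac{t^{24}}{(1-t^2)(1-t^6)(1-t^8)(1-t^{12})},
\end{align*}
where the last term comes from $F_4$. In type $A_3$, every Weyl group of type $A_k$, $D_k$ or $E_k$ occurs in (3.6), and
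\[
H_{A_3}(t)=1+3t+8t^2+19t^3+43t^4+92t^5+192t^6+389t^7+\cdots.
\]

{\bf Corollary 3.5}. {\it The algebra $\Y$ has subexponential growth if and only if every component of the diagram of $A$ has type $A_1$ or $A_2$.}

{\it Proof}. The series (3.1) is multiplicative over components, and the series (3.8) converge for $|t|<1$. Suppose that $A$ is connected and of another type, and let $U$ be as in the last proof with $N$ large. Its diagram contains either a vertex with three long arms, or a multiple bond with a long arm at each end. So $U$ is irreducible and neither finite nor affine. Such a Coxeter group has exponential growth [H]. Since $U\cap W_J$ is finite, $U\cap W^J$ has exponential growth too. $\quad\Box$

\section{Completeness of Verma's Identities}

In this section, we assume that the diagram of $A$ has no isolated vertex. Such a vertex would only contribute a direct factor $G$ to $\Gamma_G$.

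Let $\n$ be the subalgebra of the Kac--Moody algebra of $A$ generated by the negative Chevalley generators $f_i$. For $i\neq j$, we have (cf. [Ka, Chapter 3])
\[
(\ad f_i)^{1-a_{ij}}f_j=0,\qquad(\ad f_i)^{-a_{ij}}f_j\neq0.\tag{4.1}
\]
{\it Verma's identities} state that $h_i(x)=f_i^x$ satisfies (2.2)--(2.5) in $U(\n)$ for $x,y\in\N$ ([V]; see also [Lu, 39.3.7]).

Let $P$ be the symmetric algebra of $\n$ with its usual Poisson bracket, and let $K$ be its field of fractions. The derivation $\delta_i=\{f_i,\cdot\}$ of $P$ is locally nilpotent and kills $f_i$. Put
\[
E_i=f_i^{-1}\delta_i,\qquad\rho_i(x)=\exp(xE_i)\qquad(x\in\C).
\]
Then $\rho_i(x)$ is an automorphism of $P[f_i^{-1}]$, and hence of $K$. These are the transformations of Noumi and Yamada.\psp

{\bf Theorem 4.1}. {\it For every additive subgroup $G$ of $\C$, the assignment $h_i(x)\mapsto\rho_i(x)$ defines an injective homomorphism $\rho:\Gamma_G\to\operatorname{Aut}K$. In fact, only the identity element of $\Gamma_G$ fixes $f=\sum_{i\in I}f_i$.}\psp

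The existence of $\rho$ is due to [NY]. It also follows from the next lemma, which we need in any case. For two finite sequences in $I\times\C$, consider the equations
\begin{align*}
f_{i_1}^{Nx_1}\cdots f_{i_r}^{Nx_r}&=f_{j_1}^{Ny_1}\cdots f_{j_s}^{Ny_s}&&\text{in }U(\n),\tag{4.2}\\
e^{\tau x_1E_{i_1}}\cdots e^{\tau x_rE_{i_r}}&=e^{\tau y_1E_{j_1}}\cdots e^{\tau y_sE_{j_s}}&&\text{on }K[[\tau]],\tag{4.3}\\
\rho_{i_1}(x_1)\cdots\rho_{i_r}(x_r)&=\rho_{j_1}(y_1)\cdots\rho_{j_s}(y_s)&&\text{on }K.\tag{4.4}
\end{align*}

{\bf Lemma 4.2}. {\it If all $x_l,y_l\in\N$ and (4.2) holds for infinitely many $N\in\N$, then (4.3) holds. For arbitrary complex $x_l,y_l$, equation (4.3) implies (4.4).}

{\it Proof}. Since each $\ad f_i$ is locally nilpotent, the monomials in the $f_i$ form an Ore set in $U(\n)$. Let $U'$ be the localization. The Poincar\'e--Birkhoff--Witt filtration extends to a $\Z$-filtration of $U'$, with associated graded ring $P[f_i^{-1}\mid i\in I]$. Conjugation by $f_i$ is $1+T_i$, where $T_i(u)=[f_i,u]f_i^{-1}$. The operator $T_i$ lowers the filtration by one and induces $E_i$ on the graded ring.

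Fix $u\in U(\n)$ of degree $e$, and fix $d\in\N$. Conjugating $u$ by the left side of (4.2) gives
\[
\sum_{k_1,\dots,k_r}\binom{Nx_1}{k_1}\cdots\binom{Nx_r}{k_r}T_{i_1}^{k_1}\cdots T_{i_r}^{k_r}(u).
\]
Modulo elements of degree less than $e-d$, this is a polynomial in $N$ of degree at most $d$. Its coefficient of $N^d$ is the coefficient of $\tau^d$ in the left side of (4.3), applied to the symbol of $u$. The same is true of the right sides. So the two sides of (4.3) agree on $P$. Being continuous $\C[[\tau]]$-algebra automorphisms, they are equal.

Next, $\rho_i(\tau x)$ is an automorphism of $P[f_i^{-1},\tau]$ that fixes $\tau$. So for each $c\in\C$ it preserves the local ring of $K[\tau]$ at $\tau=c$, and it induces $\rho_i(cx)$ on the residue field. On the completion at $\tau=0$, it induces $e^{\tau xE_i}$. Hence (4.3) gives the corresponding equation between automorphisms of $K(\tau)$. Taking $c=1$, we get (4.4). $\quad\Box$\psp

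Apply the first assertion to Verma's identities. The coefficients of the resulting equations (4.3) are polynomial in $x,y$, so the $E_i$ satisfy the relations of $\Y$. By the second assertion, $\rho$ is well defined.

To prove injectivity, we introduce some valuations of $K$. Let $\OO=\C[[\varepsilon]]$ and $L=\C((\varepsilon))$, with the order function $\ord$. An {\it arc} is an algebra homomorphism $X:P\to L$. We extend it $L$-linearly to $L\otimes P$. Let $i\in I$, and let either $z\in\C$ and $m\geq1$, or $(z,m)=(0,0)$. Denote by $\mathcal C^i_{z,m}$ the family of arcs
\[
X=X_0\circ e^{t\delta_i},\quad\text{where}\quad X_0(P)\subset\OO,\quad t\in L,\quad\ord t=-m,\quad tX_0(f_i)\in z+\varepsilon\OO.\tag{4.5}
\]

Extend $f_i$ to a basis of $\n$. The family is parametrized by the coefficients of $t$, of $(tX_0(f_i)-z)/\varepsilon$, and of the values of $X_0$ on the other basis vectors. These parameters are free, except that the leading coefficient of $t$ is nonzero. For $0\neq F\in P$, the order of $X(F)$ is bounded below, and each coefficient of $X(F)$ is a regular function of finitely many parameters. These functions are not all zero, because $e^{t\delta_i}F$ is a nonzero polynomial and each of its variables ranges over an infinite set. Thus
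\[
\nu^i_{z,m}(F)=\min\{\ord X(F)\mid X\in\mathcal C^i_{z,m}\}
\]
is attained by a {\it general} arc, that is, on a nonempty Zariski open set of parameters. Finitely many such sets always meet, so $\nu^i_{z,m}$ extends to a valuation of $K$.

The family $\mathcal C^i_{0,0}$ consists of all $\OO$-valued arcs with $X(f_i)\in\varepsilon\OO$. So $\nu^i_{0,0}(F)$ is the exponent of $f_i$ in $F$. For $m\geq1$, we put
\[
\bar\nu^i_{z,m}=\nu^i_{z,m}\quad(z\neq0),\qquad\bar\nu^i_{0,m}=\nu^i_{0,m-1}.
\]

{\bf Lemma 4.3}. {\it For $x,z\in\C$, $m\geq1$ and $j\neq i$, we have}
\begin{align*}
\nu^i_{z,m}(f_j)&=a_{ij}m,&\nu^i_{z,m}\circ\rho_j(x)&=\nu^i_{z+a_{ij}x,\,m},\tag{4.6}\\
\bar\nu^i_{z,m}(f_i)&=m,&\bar\nu^i_{z,m}\circ\rho_i(x)&=\bar\nu^i_{z+x,\,m}.\tag{4.7}
\end{align*}

{\it Proof}. Let $X$ be as in (4.5). Put $a=-a_{ij}$, $g_r=(\ad f_i)^rf_j/r!$ and
\[
g=e^{t\delta_i}f_j=\sum_{r=0}^at^rg_r.
\]
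By (4.1) and the root grading, $g_a$ and $f_i$ are linearly independent. So for general $X$, the value $X_0(g_a)$ is a unit and $X(f_j)=X_0(g)$ has order $-am$. This proves the first formula in (4.6). The first formula in (4.7) follows from $X(f_i)=X_0(f_i)$.

Each of the remaining formulas has the form $\nu\circ\rho_j(x)=\nu'$, where now $j=i$ is allowed, and $\nu(f_j)=\nu'(f_j)$. It suffices to prove the following.\psp

{\bf Claim}. {\it If $X$ is general in the family defining $\nu$, then $X\circ\rho_j(x)$ belongs to the family defining $\nu'$.}\psp

Indeed, the Claim gives $\nu(\rho_j(x)F)\geq\nu'(F)$ for $F\in P$, and hence for $F\in P[f_j^{-1}]$. The Claim for $-x$, with $\nu$ and $\nu'$ interchanged, then gives the opposite inequality.

We have $X\circ\rho_j(x)=X\circ e^{s\delta_j}$ with $s=x/X(f_j)$. Suppose first that $j=i$. Then $X_0$ is unchanged and $t$ is replaced by $t'=t+s$, so that
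\[
t'X_0(f_i)=tX_0(f_i)+x\in z+x+\varepsilon\OO.
\]
For general $X$, this element has order $0$ if $z+x\neq0$ and order $1$ if $z+x=0$, while $\ord X_0(f_i)=m$. So $\ord t'$ is $-m$ or $1-m$, respectively, as required.

Suppose that $j\neq i$. Then
\[
X\circ\rho_j(x)=X_0'\circ e^{t\delta_i},\qquad X_0'=X_0\circ\exp\{sg,\cdot\}.
\]
Since $\ord s\geq am$, we have $sg\in\OO\otimes\n$, and so $X_0'(P)\subset\OO$. Moreover,
\[
[sg,tf_i]=-s\sum_{r=0}^art^rg_r=-a\,sg+q,\qquad q=s\sum_{r<a}(a-r)t^rg_r\in\varepsilon\OO\otimes\n.
\]
It follows that $(\ad sg)^k(tf_i)=(\ad sg)^{k-1}(q)\in\varepsilon\OO\otimes\n$ for $k\geq2$. Therefore
\[
tX_0'(f_i)\equiv tX_0(f_i)-asX_0(g)\equiv z-ax\pmod{\varepsilon\OO}.
\]
This proves the Claim and the lemma. $\quad\Box$\psp

We now arrange these valuations into a weight. For $0\neq F\in P$, put $N^i_F(z,m)=\nu^i_{z,m}(F)$ if $m\geq1$, and $N^i_F(z,0)=0$. Given a weight $\lambda$, we attach to each $(i,k)$ with $k\geq1$ the {\it label} $(z,m)$, where
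\[
z=z_{i,k}(\lambda),\qquad m=\#\{l\mid1\leq l\leq k,\ z_{i,l}(\lambda)=z\}.
\]
We define the weight $\mu=\mu(F,\lambda)$ by
\[
z_{i,k}(\mu)=N^i_F(z,m-1)-N^i_F(z,m).\tag{4.8}
\]

{\bf Lemma 4.4}. {\it Let $\mu=\mu(F,\lambda)$, and let $p\in\hat I$ satisfy $\lambda_p\neq0$.}

(a) {\it If $p\in J$, then $\mu(F,s_p\lambda)=s_p\mu$.}

(b) {\it If $p=j\in I$ and $f_j$ does not divide $F$, then $F'=f_j^{\mu_j}\rho_j(\lambda_j)F$ is a polynomial not divisible by $f_j$, and $\mu(F',s_j\lambda)=s_j\mu$.}

{\it Proof}. (a) If $p=(i,k)$, then $z_{i,k}(\lambda)\neq z_{i,k+1}(\lambda)$. So replacing $\lambda$ by $s_p\lambda$ interchanges the labels of $(i,k)$ and $(i,k+1)$ and changes no other label.

(b) Put $x=\lambda_j=z_{j,1}(\lambda)$. The label of $(j,1)$ is $(x,1)$. By (4.7) and (4.8), the exponent of $f_j$ in $\rho_j(x)F\in P[f_j^{-1}]$ is
\[
\bar\nu^j_{0,1}(\rho_j(x)F)=\nu^j_{x,1}(F)=-\mu_j.
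\]
So $F'$ is a polynomial not divisible by $f_j$. Write $\mu'=\mu(F',s_j\lambda)$.

Let $i\neq j$. By (2.6), a label $(z,m)$ of $(i,k)$ becomes $(z-a_{ij}x,m)$. By (4.6),
\[
N^i_{F'}(z-a_{ij}x,m)=N^i_F(z,m)+a_{ij}m\mu_j\qquad(m\geq0).
\]
Hence $z_{i,k}(\mu')=z_{i,k}(\mu)-a_{ij}\mu_j$.

Since $f_j$ divides neither $F$ nor $F'$, formula (4.7) gives
\begin{align*}
N^j_{F'}(z-x,m)&=N^j_F(z,m)+m\mu_j&&(z\neq0,x;\ m\geq0),\\
N^j_{F'}(0,m-1)&=N^j_F(x,m)+m\mu_j&&(m\geq1),\\
N^j_{F'}(-x,m+1)&=N^j_F(0,m)+(m+1)\mu_j&&(m\geq0).
\end{align*}
The sequence $(z_{j,k}(s_j\lambda))_{k\geq1}$ is $-x,\ z_{j,2}(\lambda)-x,\ z_{j,3}(\lambda)-x,\dots$. So for $k\geq2$, a label $(z,m)$ of $(j,k)$ becomes $(z-x,m)$ if $z\neq0,x$. It becomes $(0,m-1)$ if $z=x$, in which case $m\geq2$, and it becomes $(-x,m+1)$ if $z=0$. In each case, the corresponding formula above gives $z_{j,k}(\mu')=z_{j,k}(\mu)-\mu_j$. Finally, the new label of $(j,1)$ is $(-x,1)$, so $z_{j,1}(\mu')=-N^j_{F'}(-x,1)=-\mu_j$. By (2.6), we have $\mu'=s_j\mu$. $\quad\Box$\psp

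{\it Proof of Theorem 4.1}. An element of $\Gamma_G$ involves finitely many exponents, so we may assume that $G$ is countable.

Put $d_i=\max_{j\neq i}(-a_{ij})$. It is positive because $i$ is not isolated. For $c\in\C$, the polynomial $e^{t\delta_i}(f-c)$ has degree $d_i$ in $t$. By (4.1), its leading coefficient is an element of $\n$ that is linearly independent of $f_i$. So $N^i_{f-c}(z,m)=-d_im$. By (4.8), for every $\lambda$ and $c$,
\[
\mu(f-c,\lambda)=\Lambda,\quad\text{where}\quad\Lambda_i=d_i\ \ (i\in I),\quad\Lambda_p=0\ \ (p\in J).\tag{4.9}
\]

The stabilizer of $\Lambda$ in $W$ is $W_J$. Indeed, $W_J$ fixes $\Lambda$. An element $1\neq v\in W^J$ has a right descent $i\in I$, and then $v(\alpha_i)$ is a nonpositive combination of the $\alpha_p$ [Ka, Lemma 3.11]. So $(v^{-1}\Lambda)_i\leq0<\Lambda_i$.

Suppose that $\gamma\in\Gamma_G$ fixes $f$. By Lemma 2.2, $\gamma=R_{\mathbf p}(\lambda)$ for some word $\mathbf p=(p_1,\dots,p_r)$ and some $\lambda$. A letter with $x_l=0$ in (2.7) changes neither the current weight nor the product. Deleting such letters, we may assume that all $x_l\neq0$. Put $w_l=s_{p_l}\cdots s_{p_1}$.

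We show by induction on $l$ that there are coprime $F_l,Q_l\in P$ such that
\[
F_l/Q_l=\rho(R_{w_l}(\lambda))f,\qquad\mu(F_l-cQ_l,\,w_l\lambda)=w_l\Lambda\tag{4.10}
\]
for all but finitely many $c\in\C$. By (4.9), we can take $F_0=f$ and $Q_0=1$. If $p_l\in J$, we keep the previous pair and use Lemma 4.4(a). If $p_l=j\in I$, we put $e=(w_{l-1}\Lambda)_j$ and
\[
F_l=f_j^e\rho_j(x_l)F_{l-1},\qquad Q_l=f_j^e\rho_j(x_l)Q_{l-1}.
\]
By coprimality, $f_j$ divides $F_{l-1}-cQ_{l-1}$ for at most one $c$. So Lemma 4.4(b) shows that, for all but finitely many $c$, the element $F_l-cQ_l$ is a polynomial not divisible by $f_j$ and (4.10) holds. Hence $F_l$ and $Q_l$ lie in $P$ and are not both divisible by $f_j$. They are coprime in $P[f_j^{-1}]$, because $\rho_j(x_l)$ is an automorphism of that ring. So they are coprime in $P$, which completes the induction.

For $l=r$, we get $F_r/Q_r=\rho(\gamma)f=f$. Thus $Q_r$ is a nonzero constant and $F_r-cQ_r=Q_r(f-c)$. Comparing (4.9) with (4.10), we find that $w_r\Lambda=\Lambda$. So $w_r\in W_J$. Computing $R_{w_r}(\lambda)$ from a word in $J$, as Lemma 2.1 allows, we obtain $\gamma=1$. $\quad\Box$\psp

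In particular, $\Gamma_\C$ embeds in the units of the completion of $\Y$. Indeed, the $E_i$ satisfy the relations of $\Y$, so an equality between products of exponentials in that completion implies (4.3), and hence (4.4). For the enveloping algebra, we have:\psp

{\bf Corollary 4.5}. {\it For $x_1,\dots,x_r,y_1,\dots,y_s\in\N$, the following are equivalent:}

(a) {\it the identity (4.2) holds for infinitely many $N\in\N$;}

(b) {\it the equation $h_{i_1}(x_1)\cdots h_{i_r}(x_r)=h_{j_1}(y_1)\cdots h_{j_s}(y_s)$ holds in $\Gamma_\Z$, that is, it follows from Verma's identities by the group axioms;}

(c) {\it the identity (4.2) holds for all $N\in\N$.}

{\it Proof}. Lemma 4.2 and Theorem 4.1 show that (a) implies (b).

Each of the relations (2.2)--(2.5) says that the product (2.7) around the full cycle of a finite dihedral group is $1$. Moving $(x,y)$ within its orbit under this group replaces the product by a conjugate of it or of its inverse. Every orbit in $\Z^2$ meets $\N^2$. So $\Gamma_\Z$ is presented, on the generators $h_i(1)$, by the relations with $x,y\in\N$, which are Verma's identities. It follows that $h_i(x)\mapsto f_i^{Nx}$ is a homomorphism from $\Gamma_\Z$ to the units of $U'$ for each $N\in\N$. Thus (b) implies (c), and (c) obviously implies (a). $\quad\Box$

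\vspace{0.6cm}
\noindent{\Large\bf References}

\begin{description}

\item[{[CB]}] W. Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, {\it Duke Math. J.} {\bf 118} (2003), 339--352.

\item[{[DO]}] I. Dolgachev and D. Ortland, Point sets in projective spaces and theta functions, {\it Ast\'erisque} {\bf 165} (1988).

\item[{[FK1]}] S. Fomin and A. N. Kirillov, The Yang--Baxter equation, symmetric functions, and Schubert polynomials, {\it Discrete Math.} {\bf 153} (1996), 123--143.

\item[{[FK2]}] S. Fomin and A. N. Kirillov, Universal exponential solution of the Yang--Baxter equation, {\it Lett. Math. Phys.} {\bf 37} (1996), 273--284; arXiv:hep-th/9306093.

\item[{[FS]}] S. Fomin and R. P. Stanley, Schubert polynomials and the nilCoxeter algebra, {\it Adv. Math.} {\bf 103} (1994), 196--207.

\item[{[GRWY]}] D. Grinberg, T. Roby, S. Wagner and M. Yin, Monomial identities in the Weyl algebra, preprint, 2024.

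\item[{[H]}] P. de la Harpe, Groupes de Coxeter infinis non affines, {\it Exposition. Math.} {\bf 5} (1987), 91--96.

\item[{[Ka]}] V. G. Kac, {\it Infinite-Dimensional Lie Algebras}, 3rd edition, Cambridge University Press, 1990.

\item[{[KK]}] B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$, {\it Adv. Math.} {\bf 62} (1986), 187--237.

\item[{[Ku]}] S. Kumar, {\it Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.

\item[{[Kr]}] G. Kuroki, Quantum groups and quantization of Weyl group symmetries of Painlev\'e systems, arXiv:0808.2604.

\item[{[La]}] T. Lam, Schubert polynomials for the affine Grassmannian, {\it J. Amer. Math. Soc.} {\bf 21} (2008), 259--281.

\item[{[Lu]}] G. Lusztig, {\it Introduction to Quantum Groups}, Birkh\"auser, 1993.

\item[{[M]}] I. G. Macdonald, {\it Notes on Schubert Polynomials}, LaCIM, Montr\'eal, 1991.

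\item[{[MFF]}] F. G. Malikov, B. L. Feigin and D. B. Fuchs, Singular vectors in Verma modules over Kac--Moody algebras, {\it Funktsional. Anal. i Prilozhen.} {\bf 20} (1986), no. 2, 25--37.

\item[{[NY]}] M. Noumi and Y. Yamada, Birational Weyl group action arising from a nilpotent Poisson algebra, {\it Physics and Combinatorics 1999}, World Scientific, 2001, 287--319.

\item[{[St]}] R. Steinberg, Endomorphisms of linear algebraic groups, {\it Mem. Amer. Math. Soc.} {\bf 80} (1968).

\item[{[V]}] D.-N. Verma, {\it Structure of certain induced representations of complex semisimple Lie algebras}, thesis, Yale University, 1966.

\item[{[X]}] X. Xu, Differential-operator representations of $S_n$ and singular vectors in Verma modules, arXiv preprint, 2009.

\end{description}

\end{document}
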